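\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
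\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[$\tilde\eta$-forms without transversality]{Analytical index and $\tilde\eta$-forms for smooth families of Dirac operators without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\tilde\eta$-form of a smooth family of Dirac operators on odd dimensional fibres is integrable and satisfies the transgression formula for all metrics and connections outside a set of infinite codimension. If transversality fails only at isolated points and to finite order, we compute the limit of the Chern character forms explicitly. For arbitrary smooth families we find the optimal growth of these forms and prove convergence up to degree three at all spectral levels outside a set of Hausdorff dimension zero. In degree five convergence can fail at every level.
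\end{abstract}
\maketitle
\tableofcontents

Let $\pi\colon M\to B$ be a Riemannian fibre bundle with closed odd dimensional fibres and a fibrewise spin structure, over a closed oriented manifold of dimension $m$. Let $D$ be the family of Dirac operators on a twisted spinor bundle $V=\Sigma\otimes L$. The Chern character forms $\ch(\A_t)$ of the Bismut superconnection represent the Chern character of the analytical index, and they tend to the cohomological index as $t\to0$. If $\dim\ker D_b$ is constant, they tend to zero as $t\to\infty$ and the $\tilde\eta$-form of Bismut and Cheeger is smooth \cite{BC,Dai}. In that case, however, the index in $K^1(B)$ vanishes \cite[Theorem 4.1]{Ebert}. For a family with varying kernel dimension one would like to have the following three statements.
\begin{enumerate}
\item[(I)] The integral over $t\in(0,\infty)$ which defines $\tilde\eta$ converges absolutely in $L^1(B,\Lambda^{\rm ev}T^*B)$.
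\item[(II)] There is a closed current $\cC$ with measure coefficients, supported where $\dim\ker D_b$ is not locally constant, and there are $c,C>0$ such that
\[
\Big|\int_B\big(\ch(\A_t)+\cC\big)\wedge\omega\Big|\le Ct^{-c}\|\omega\|_{C^1}\qquad(t\ge1,\ \omega\in\Omega^\bullet(B)).
\]
\item[(III)] $\displaystyle d\tilde\eta=\int_{M/B}\hat A(\n^{M/B})\ch(L,\n^L)+\cC$.
\end{enumerate}
A.~Wittmann \cite{W} proved them when a single eigenvalue of multiplicity one crosses zero transversally along a hypersurface $B_0$. Then $\cC=\delta_{B_0}\ch(\ker D,\n^{\ker})$. Her proof adapts Bismut's work on complex immersions \cite{Bis}. For bundles of finite rank the convergence question goes back to Quillen \cite{Q1}. Harvey and Lawson \cite{HL} obtained limits of characteristic forms from a finite volume condition, which holds for real analytic bundle maps. Cibotaru \cite{Ci} expressed Quillen's limit as a sum of residues when the endomorphism is transversal to all strata of constant rank.

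Our first result assumes neither analyticity nor anything about the eigenvalues. It says that the metrics and connections for which (I)--(III) fail have infinite codimension, in the sense that they are avoided by generic families with any number of additional parameters.

\begin{theorem}[{cf.\ \cite[Theorems 0.1, 0.2]{W}}]\label{generic}
Let $S$ be a closed manifold of any dimension. Let a compact Lie group $G$, possibly trivial, act on $M$ preserving each fibre, with a unitary lift to $L$. In the space of smooth families $(g_{M/B,s},\n^L_s)_{s\in S}$ of $G$-invariant vertical metrics and unitary connections there is a $C^\infty$-open and dense subset on which {\rm(I)--(III)} hold for every $s\in S$ and every horizontal distribution.
\end{theorem}

The operators in this theorem need not be transversal. Degenerate crossings occur for individual values of $s$, and the symmetry can force every eigenvalue to be multiple. In this generality we describe $\cC$ locally as the differential of the $\tilde\eta$-form of the small eigenvalues (Proposition \ref{compare}). We obtain a closed formula under an additional hypothesis. Call $D$ \emph{transversal} at $b$ if the compression of $\n^{\pi_*V}D$ to the kernel maps $T_bB$ onto the Hermitian endomorphisms of $\ker D_b$.

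\begin{theorem}[{cf.\ \cite[Theorem 0.1]{W}, \cite{Ci}}]\label{explicit}
Suppose that transversality fails only at isolated points $x_1,\dots,x_r$, and only to finite order (Assumption \ref{finite}). Let $B_0$ be the hypersurface of transversal points with one-dimensional kernel. Then {\rm(I)--(III)} hold with
\begin{equation}\label{formula}
\cC=\delta_{B_0}\ch(\ker D\to B_0,\n^{\ker})+\sum_jc_{x_j}\delta_{x_j}.
\end{equation}
The integral over $B_0$ converges absolutely. The point masses have degree $m$ and vanish if $m$ is even. They are given by \eqref{mass} and need not be integers.
\end{theorem}

The kernels may have any dimension here. As a condition on germs of Hermitian matrices, Assumption \ref{finite} again fails only in infinite codimension (Remark \ref{last}).

Next we consider all smooth families. For $\lambda\in\R$ let $\A^\lambda_t$ be obtained from $\A_t$ by replacing $D$ with $D-\lambda$.

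\begin{theorem}\label{all}
The following holds for every smooth family.
\begin{enumerate}
\item[(a)] $\|\ch(\A_t)\|_{L^1}+t\,\|\Tr(\frac{d\A_t}{dt}e^{-\A_t^2})\|_{L^1}=O(t^\eps)$ as $t\to\infty$, for each $\eps>0$.
\item[(b)] If $\dim\ker D_b\le1$ for all $b$, then {\rm(I)} holds, $\cC=-\lim\ch(\A_t)$ exists as a current, and {\rm(III)} holds. Locally $\cC=\frac12d(\sign f)\wedge\ch(E)$, where $f$ is the small eigenvalue and $E$ its eigenline.
\item[(c)] For all $\lambda$ outside a set of Hausdorff dimension zero, the $\tilde\eta$-integral of $\A_t^\lambda$ over $[1,\infty)$ converges absolutely in $L^1$ in degrees $\le2$, and locally
\[
\lim_{t\to\infty}\ch(\A^\lambda_t)_{[\le3]}=d\big(\ch(E_{(\mu,\lambda)})_{[\le2]}\big).
\]
Here $\mu<\lambda$ is locally not an eigenvalue, and $E_{(\mu,\lambda)}$ is the spectral subbundle of $(\mu,\lambda)$ over $\{b:\lambda\notin\spec D_b\}$, with its projected connection. The form $\ch(E_{(\mu,\lambda)})_{[\le2]}$ is defined almost everywhere and is locally integrable.
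\end{enumerate}
\end{theorem}

The growth rate in (a), the multiplicity in (b) and the degree in (c) are optimal, and an exceptional set is necessary in Theorem \ref{generic}.

\begin{theorem}\label{sharp}
Let $h\colon[1,\infty)\to[1,\infty)$ satisfy $h(t)=O(t^\eps)$ for all $\eps>0$.
\begin{enumerate}
\item[(a)] There are a smooth family of Dirac operators on circles over $B=T^3$, with $\dim\ker D_b\le2$, and $\psi\in C^\infty(B)$ such that
\[
\limsup_{t\to\infty}\frac1{h(t)}\Big|\int_B\psi\ch(\A_t)\Big|=\infty.
\]
\item[(b)] There are a smooth family on circles over $B=T^5$ and $\psi\in C^\infty(B)$ such that the same is true of $\ch(\A^\lambda_t)$ for every $\lambda\in\R$.
\end{enumerate}
In particular the $\tilde\eta$-integrals diverge even as currents, in degree $2$ and $4$ respectively.
\end{theorem}

Part (a) also shows that the finite volume condition of \cite{HL} is a real restriction on smooth maps, contrary to a claim in the preprint \cite{MP}.

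In Section \ref{s1} we reduce the problem to finite rank. The examples are given in Section \ref{s2}. Theorems \ref{all}, \ref{explicit} and \ref{generic} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. The main point of the last section is that an analytic map on a Banach space depends locally on finitely many variables, away from a set of arbitrarily high codimension.

\section{The Bismut superconnection and the small eigenvalues}\label{s1}

We use the geometric conventions of \cite[Section 1]{W}; see also \cite[Chapters 9, 10]{BGV}. Let $\sigma$ be an odd variable with $\sigma^2=1$ which commutes with fibrewise operators and anticommutes with odd forms on $B$. The Bismut superconnection is
\[
\A_t=\sqrt t\,D\sigma+\n^{\pi_*V}-\frac{c(T)\sigma}{4\sqrt t}.
\]
For forms $a,a'$ with values in trace class operators put
\[
\Tr(a+a'\sigma)=\frac1{\sqrt\pi}\sum_j(2\pi i)^{-\lfloor j/2\rfloor}(\tr a')_{[j]},\qquad \ch(\A)=\Tr e^{-\A^2}.
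\]
For a vector bundle with curvature $F$ we write $\ch(E)=\tr e^{-F/2\pi i}$ as usual. Currents are forms with distribution coefficients. If $B_0=\{f=0\}$ is cooriented by $df$, then $\delta_{B_0}=d1_{\{f>0\}}$. Local statements will also be used over noncompact bases.

It is convenient to work with $u=\sqrt t$ and $v=1/u$. Set
\[
\alpha_u=\ch(\A_{u^2}),\qquad\beta_u=\Tr\big((\partial_u\A_{u^2})e^{-\A_{u^2}^2}\big),\qquad\tilde\eta=\int_0^\infty\beta_u\,du.
\]
The Chern character form of $\A_{u^2}+du\,\partial_u$ on $B\times(0,\infty)$ is $\alpha_u-du\wedge\beta_u$. It is closed, so
\begin{equation}\label{trans}
\partial_u\alpha_u=-d\beta_u.
\end{equation}
By \cite[Theorem 2.10]{BF} and \cite[Section 4]{BC}, whatever the kernels are, $\beta_u$ is integrable at $u=0$ uniformly on $B$, and
\begin{equation}\label{small}
\lim_{u\to0}\alpha_u=\int_{M/B}\hat A(\n^{M/B})\ch(L,\n^L).
\end{equation}

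\begin{defn}
Let $U\subset B$ be a coordinate neighbourhood on which $\pm a$ are not eigenvalues, for some $a>0$. Let $P$ be the spectral projection of $(-a,a)$, let $E$ be its image, of rank $k$, and put $\n^E=P\n^{\pi_*V}P$. In an orthonormal frame, $D|_E$ is a smooth map $A\colon U\to\Herm(k)$ into the Hermitian matrices. We call $(U,E,A)$ a \emph{local model}. The forms belonging to $uA\sigma+\n^E$ are denoted by $\alpha^E_u$ and $\beta^E_u$.
\end{defn}

\begin{notation}
For $X\in\Herm(k)$ put $\rho(X)=(X+i)^{-1}$. This identifies $\Herm(k)$ with an open subset of full measure in the compact manifold
\[
\cU=\{\rho:1-2i\rho\text{ is unitary}\}\cong U(k).
\]
For a map $\phi$ from an open subset of $\R^n$ to a Euclidean space, let $J(\phi)$ be the sum of the absolute values of all minors of $d\phi$, including the empty minor $1$. Thus $\int J(\phi)$ is comparable to the volume of the graph of $\phi$. Hausdorff measure is denoted by $\cH^n$. Constants $c,C>0$ may change from line to line.
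\end{notation}

\begin{lemma}\label{point}
Let $Y,R$ be Hermitian matrix functions and $g$ an invertible matrix function of $n$ variables, and let $s\in[1,2]$. Wherever they are differentiable,
\[
J(\rho(sY+R))\le C(1+|R|+|dR|)^{2n}J(\rho(Y)),\qquad J(\rho(g^*Yg))\le C'J(\rho(Y)).
\]
Here $C$ depends only on $n,k$, and $C'$ also on bounds for $g$, $g^{-1}$ and $dg$.
\end{lemma}

\begin{proof}
We have $dY=-(Y+i)\,d\rho(Y)\,(Y+i)$. For $\rho_1=\rho(sY+R)$, insert this into $d\rho_1=-\rho_1(s\,dY+dR)\rho_1$, and note that $\rho_1(Y+i)$ and $(Y+i)\rho_1$ have norm at most $2+|R|$. For $\rho_1=\rho(g^*Yg)$, use in the same way that $\rho_1g^*Y=(1-i\rho_1)g^{-1}$ and $Yg\rho_1$ are bounded. In both cases the entries of $d\rho_1$ are linear combinations, with controlled coefficients, of the entries of $d\rho(Y)$ and the coordinate differentials. Now take exterior products.
\end{proof}

The next proposition combines the block diagonalization of \cite[Chapter 9]{BGV} with Quillen's use of the Cayley transform \cite{Q2}.

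\begin{prop}\label{reduce}
For each local model there is a smooth form $\Omega_0$ on $U\times\cU$ whose pullback under $(b,u)\mapsto(b,\rho(uA(b)))$ is $\alpha^E_u-du\wedge\beta^E_u$. On compact subsets of $U$ and for $u\ge1$,
\begin{align*}
|\alpha_u|+u|\beta_u|&\le CJ(\rho(uA)),\\
|\alpha_u-\alpha_u^E|+u|\beta_u-\beta^E_u|&\le Cu^{-1}J(\rho(uA)),
\end{align*}
where $J$ is taken with respect to $b$. The same holds for $D-\lambda$, and for a Hermitian endomorphism of a finite rank bundle with connection in place of $D$.
\end{prop}

\begin{proof}
Write $\A=\A_1$. Since $\A^2-D^2$ has positive form degree and fibrewise order at most one, $(z-\A^2)^{-1}$ is a finite Neumann series in $(z-D^2)^{-1}$. The smoothing operator
\[
\Pi=\frac1{2\pi i}\int_{|z|=a^2}(z-\A^2)^{-1}dz
\]
is an even idempotent which commutes with $\A$, and $\Pi_{[0]}=P$. Put $g=\Pi P+(1-\Pi)(1-P)$. Then $g-1$ is smoothing and has positive degree, and $\Pi g=gP$. So $g^{-1}\A g$ preserves $E$ and $E^\perp$. From $\Pi^2=\Pi$ we get $Pg_{[1]}P=P\Pi_{[1]}P=0$. Hence the $E$-block is $A\sigma+\n^E$ plus terms of degree at least two.

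Conjugate $\A_{u^2}+du\,\partial_u$ by $g_v=\sum v^jg_{[j]}$. The result is a block diagonal superconnection plus $dv\,g_v^{-1}\partial_vg_v$. As $dv\wedge dv=0$, the Chern character form is affine in this last term, so its off-diagonal blocks do not contribute to the trace. The $E^\perp$-block contributes $O(e^{-cu^2})$. Indeed, a contour integral bounds the operator norm of $(1-\Pi)e^{-(u^2-1)\A^2}$ by $Ce^{-a^2u^2}$, the remaining factor $e^{-\A^2}$ is smoothing, and rescaling the form degrees only produces powers of $u$. The $E$-block has the form $d+uA\sigma+\Theta$. Here $\Theta$ is smooth on $U\times[0,1]_v$ and of positive degree, and its pullback to $v=0$ is the connection form of $\n^E$.

Consider therefore $d+X\sigma+\Theta$ on $U\times[0,1]\times\Herm(k)$. Its curvature is $X^2+R$ with $R=dX\sigma+[X\sigma,\Theta]+d\Theta+\Theta^2$. With $\rho=\rho(X)$ and $\rho'=X\rho=1-i\rho$, the form
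\[
\rho R\rho=-d\rho\,\sigma+\rho'\sigma\Theta\rho+\rho\Theta\sigma\rho'+\rho(d\Theta+\Theta^2)\rho
\]
extends smoothly to $\rho\in\cU$. Moreover $(z-X^2)^{-1}=\rho H_z\rho$ with $H_z=(z\rho^2-\rho'^2)^{-1}$. On the contour $|\arg(z+1)|=\pi/4$ we have $|z-x^2|\ge(1+x^2)/\sqrt2$ for real $x$. Thus $|H_z|\le\sqrt2$, and $H_z$ is smooth on $\cU$ with derivatives polynomially bounded in $z$. The Neumann series, cyclicity of the trace and an integration by parts give the finite sum
\begin{equation}\label{cayley}
\Tr e^{-X^2-R}=-\frac1{2\pi i}\sum_{n\ge1}\frac1n\int e^{-z}\Tr\big((H_z\rho R\rho)^n\big)\,dz.
\end{equation}
So this form extends to a smooth form $\Omega$ on $U\times[0,1]\times\cU$. Let $\Omega_0$ be its pullback to $v=0$. Then $\Omega=\Omega_0+v\Omega'+dv\wedge\Omega''$ with smooth $\Omega',\Omega''$. The estimates follow, because $u\partial_uv=-v$, because $u\partial_u\rho(uA)=-\rho\rho'$ is bounded, and because $J\ge1$. The proof is unchanged in the two other cases.
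\end{proof}

We will call globally subanalytic sets and maps \emph{definable}. We use cell decomposition, definable choice, the inequality $\dim(\overline Z\setminus Z)<\dim Z$ and the \L ojasiewicz inequality \cite{DM}. We also use the following metric facts, see \cite{YC}.
\begin{enumerate}
\item[(D1)] In a definable family, the members of dimension $\le n$ have $\cH^n$-measure at most $Cr^n$ in every ball of radius $r$, with one constant $C$.
\item[(D2)] A bounded definable set of dimension $\le n$ is covered by $O(r^{-n})$ balls of radius $r\le1$.
\end{enumerate}
If $Z$ is bounded and definable of dimension $\le n$, and $v$ is continuous and definable on $\overline Z$, they imply
\begin{equation}\label{tail}
\cH^n(Z\cap\{0<v\le\delta\})=O(\delta^c)\quad\text{for some }c>0.
\end{equation}
Indeed, by the \L ojasiewicz inequality this set lies within $O(\delta^c)$ of $\overline{Z\cap\{v>0\}}\cap\{v=0\}$, which has dimension $<n$. Cover the latter by (D2) and apply (D1).

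\section{Two examples of $S^1$-bundles}\label{s2}

Both examples consist of infinitely many copies of one matrix function, which oscillate faster and faster while their amplitudes decrease. Let $N_p=(\R/2\Z)\times T^p$ with coordinates $(s,y)$, and let $\psi\in C^\infty(N_p)$ equal $s$ for $0\le s\le1$.

\begin{lemma}\label{hump}
Let $\Psi\ne0$ be a closed form of degree $p+1\ge2$ on $\Herm(k)$, and let $h$ be as in Theorem \ref{sharp}. There are a smooth map $A\colon N_p\to\Herm(k)$ with $|A|\le\frac14$ and a sequence $u_n\to\infty$ such that $|\int\psi\,(u_nA)^*\Psi|\ge n\,h(u_n^2)$.
\end{lemma}

\begin{proof}
For $Y\in C_c^\infty((0,1)\times T^p,\Herm(k))$ put $I(Y)=\int s\,Y^*\Psi$. The derivative of $I$ in the direction $Y'$ is
\[
-\int\Psi_Y(Y',\partial_{y_1}Y,\dots,\partial_{y_p}Y)\,ds\,dy.
\]
It is nonzero if we prescribe a suitable $1$-jet of $Y$ at one point and concentrate $Y'$ there. So we can fix $Y$ with $I(Y)\ne0$.

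For integers $l_n$ let $Y_n(s,y)=Y(2^ns-1,l_ny_1,y_2,\dots,y_p)$ on $2^{-n}<s<2^{1-n}$, extended by zero. Since $\Psi$ is exact, $\int(cY)^*\Psi=0$, and so $I(cY_n)=2^{-n}l_nI(cY)$ for every $c$. We take $A=\sum_{n\ge1}Y_n/u_n$. The supports are disjoint, hence
\begin{equation}\label{sum}
\int\psi\,(u_nA)^*\Psi=\sum_j2^{-j}l_j\,I(u_nY/u_j).
\end{equation}
Put $|l_n|=\lceil2^n(n\,h(u_n^2)+1)/|I(Y)|\rceil$. For fixed $n$ this is $O(u_n^\eps)$ for every $\eps$, while $I(cY)=O(c)$ as $c\to0$. So we can choose $u_n\ge n$ inductively so large that
\[
\|Y_n/u_n\|_{C^n}\le2^{-n-2},\qquad|l_n\,I(u_jY/u_n)|\le1\quad(j<n).
\]
Then $A$ is smooth, and the terms with $j>n$ in \eqref{sum} add up to at most $1$ in absolute value. Finally choose the sign of $l_n$ such that the sum over $j\le n$ is, in absolute value, at least as large as its last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
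Let $\Xi=\ch(X\sigma+d)$, a closed form on $\Herm(k)$. We use $M=B\times\R/2\pi\Z$ with the product geometry, the periodic spin structure and fibre coordinate $\varphi$.

(a) For $k=2$ the form $\Psi=\Xi_{[3]}$ is nonzero, since at $X=0$ it is a nonzero multiple of $\tr(dX^3)$. Take $B=N_2$, the map $A$ of Lemma \ref{hump}, and $L=\CC^2$ with $\n^L=d+iA\,d\varphi$. Then $D=-i\partial_\varphi+A$, $\n^{\pi_*V}=d$ and $T=0$. Fourier decomposition gives
\[
\alpha_u=\sum_{n\in\Z}(u(n+A))^*\Xi=(uA)^*\Xi+O(e^{-cu^2}),
\]
which proves (a).

(b) For $k=3$ let $\Psi$ be the fibre integral over $x\in\R$ of $(x+X)^*\Xi_{[5]}$. By Gaussian decay it is a closed $4$-form on $\Herm(3)$. Given any smooth $A\colon N\to\Herm(3)$, consider $d+i(x+A)d\varphi$ on the trivial bundle over $\R\times N\times\R/2\pi\Z$. The shift $x\mapsto x+1$ is compensated by a gauge transformation $e^{\pm i\varphi}$. So we get a family $D=-i\partial_\varphi+x+A$ over $B=(\R/\Z)\times N$. Unfolding the sum over the Fourier modes, we find for all $\lambda$
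\begin{equation}\label{unfold}
\int_{\R/\Z}\ch(\A^\lambda_{u^2})_{[5]}=\int_{\R}(u(x-\lambda+A))^*\Xi_{[5]}=(uA)^*\Psi.
\end{equation}
By Lemma \ref{hump} with $N=N_3$ it remains to show that $\Psi\neq0$.

Let $N$ be the set of $X$ with $|X|<\frac14$ and distinct eigenvalues $\lambda_j$, and let $A(X)=X$. This family has simple transversal crossings. By the result of \cite{W} recalled in the introduction, \eqref{unfold} converges weakly to a nonzero multiple of $\sum_jF_j^2$, where the $F_j$ are the curvatures of the eigenlines of $X$. At a diagonal matrix,
\[
F_j=\sum_{l\ne j}\omega_{jl},\qquad\omega_{jl}=\frac{dX_{jl}\wedge dX_{lj}}{(\lambda_j-\lambda_l)^2}=-\omega_{lj}.
\]
Therefore $\sum F_j^2=2(\omega_{12}\omega_{13}-\omega_{12}\omega_{23}+\omega_{13}\omega_{23})\ne0$.

The last assertion of the theorem follows from \eqref{trans}.
\end{proof}

\section{Arbitrary smooth families}\label{s3}

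We use Yomdin's method of replacing a smooth map by its Taylor polynomials on small cubes \cite{YC}. Let $(U,E,A)$ be a local model and $K\subset U$ a compact cube. Fix an integer $r\ge2$. For $u\ge1$ divide $K$ into $O(u^{m/r})$ cubes of side at most $u^{-1/r}$, and rescale each of them to the unit cube. There we have
\begin{equation}\label{taylor}
uA=Q+R,\qquad Q\text{ a Hermitian polynomial of degree}<r,\qquad\|R\|_{C^1}\le C_r.
\end{equation}
The rescaling does not decrease the $L^1$-norm of a form or the integral of $J$.

\begin{prop}\label{compare}
For every $\eps>0$ we have $\int_KJ(\rho(uA))=O(u^\eps)$, and
\begin{equation}\label{error}
\|\alpha_u-\alpha^E_u\|_{L^1(K)}+u\|\beta_u-\beta_u^E\|_{L^1(K)}=O(u^{-1+\eps}).
\end{equation}
Consequently, in each degree, $\int_1^\infty\beta_u\,du$ converges absolutely in $L^1(K)$ if and only if $\eta^E=\int_0^\infty\beta^E_u\,du$ does. In that case $\alpha_u\to-d\eta^E$ in the next degree, as currents on the interior of $K$.
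\end{prop}

\begin{proof}
By Lemma \ref{point}, $J(\rho(Q+R))\le CJ(\rho(Q))$. The graphs of the maps $\rho(Q)$ over the unit cube form a semialgebraic family in a fixed bounded set. By (D1) their volumes are bounded independently of the coefficients of $Q$. Hence $\int_KJ(\rho(uA))=O(u^{m/r})$ for every $r$. Now \eqref{error} follows from Proposition \ref{reduce}. For the last assertion use $\alpha^E_0=0$ and \eqref{trans} for the model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} (a), (b)]
Part (a) follows from Propositions \ref{reduce} and \ref{compare}. For (b) we can use models of rank $\le1$. In rank one $A=f$ and $\beta^E_u=\pi^{-1/2}fe^{-u^2f^2}\ch(E)$. So $\int_0^\infty|\beta^E_u|\,du$ is bounded on $K$, and $\eta^E=\frac12\sign(f)\ch(E)$. Formula (III) follows from \eqref{trans} and \eqref{small}.
\end{proof}

For (c) we need the components of low degree. Calculations of this kind are familiar from the index gerbe, cf.\ \cite{Lott}. Let $F$ be the curvature of $\n=\n^E$. For a Hermitian matrix function $X$ with eigenvalues $x_j$ define, in an eigenbasis,
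\begin{multline*}
\sqrt\pi\,\vartheta(X)=\tr(Xe^{-X^2})\\
-\frac1{2\pi i}\Big(\tr(Xe^{-X^2}F)+\sum_{j\ne l}x_j\,w(x_j^2,x_l^2)\,(\n X)_{jl}\wedge(\n X)_{lj}\Big),
\end{multline*}
where $w(p,q)=\int_0^1se^{-sp-(1-s)q}ds$. Duhamel's formula gives $u(\beta_u^E)_{[\le2]}=\vartheta(uA)$.

\begin{lemma}\label{low}
{\rm(a)} The value of $\vartheta(X)$ at a point does not change if a scalar $1$-form is added to $dX$. Moreover $|\vartheta(X)|\le Ce^{-\min_jx_j^2/2}J(\rho(X))$.

{\rm(b)} Where $A$ is invertible, $\eta^E=\frac12\ch(E)-\ch(E_-)$ in degrees $\le2$. Here $E_\pm$ are the positive and negative spectral subbundles of $A$.
\end{lemma}

\begin{proof}
(a) Only off-diagonal entries of $\n X$ occur, which gives the first claim. We have $w(p,q)\le Ce^{-q}(1+p-q)^{-2}$ for $p\ge q$, and $w(p,q)\le Ce^{-p}(1+q-p)^{-1}$ for $p\le q$. Hence
\[
\sqrt p\,(1+p)(1+q)\,w(p,q)\le Ce^{-\min(p,q)/2}.
\]
Now insert $(\n X)_{jl}=-(x_j+i)(x_l+i)(\n\rho(X))_{jl}$.

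(b) For nonzero eigenvalues $\lambda_j,\lambda_l$ of $A$,
\[
\int_0^\infty u^2\lambda_jw(u^2\lambda_j^2,u^2\lambda_l^2)\,du=\frac{\sqrt\pi}4\int_0^1\frac{\lambda_js\,ds}{(s\lambda_j^2+(1-s)\lambda_l^2)^{3/2}}=\frac{\sqrt\pi\,\sign\lambda_j}{2(|\lambda_j|+|\lambda_l|)^2}.
\]
Pairs of eigenvalues of equal sign therefore cancel. The curvatures of $E_\pm$ have traces
\[
\sum_{\pm\lambda_j>0}F_{jj}\ \pm\sum_{\lambda_j>0>\lambda_l}\frac{(\n A)_{jl}\wedge(\n A)_{lj}}{(\lambda_j-\lambda_l)^2}.
\]
So in degrees $\le2$ we get $\eta^E=\frac12(\ch E_+-\ch E_-)$ and $\ch E=\ch E_++\ch E_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} (c)]
By a countable covering we may work near one point of $B\times\R$, and after a shift we may take its second coordinate to be $0$. Choose a local model with $\spec D_b\cap[-4a,4a]\subset(-a,a)$. Then $(U,E,A-\lambda)$ is a local model of $D-\lambda$ for $|\lambda|<a$. For integers $\nu\ge0$ and $n$ put
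\[
m_{\nu,n}=\sup\big\{\|\vartheta(s(2^\nu A-y))\|_{L^1(K)}:1\le s\le2,\ n\le y\le n+1\big\}.
\]
We claim that $\sum_nm_{\nu,n}=O(2^{\nu\delta})$ for every $\delta>0$.

Write $2^\nu A=Q+R$ on a rescaled cube as in \eqref{taylor}; the connection form and $F$ stay bounded. The eigenvalues $q_1\le\dots\le q_k$ of $Q$ are semialgebraic. Let $x$ be a point where they are differentiable. Choose $l$ such that the constant $c_0=q_l(x)-y$ has least absolute value. The maps $Q+R-y$ and $(Q-q_l)+R+c_0$ agree at $x$, and their derivatives differ by a scalar. All their eigenvalues at $x$ have absolute value at least $|c_0|-C$. Lemmas \ref{low}(a) and \ref{point} give
\[
|\vartheta(s(Q+R-y))|(x)\le C\sum_{l=1}^ke^{-|q_l(x)-n|}\,J(\rho(Q-q_l))(x).
\]
Sum over $n$ and integrate over $x$. The result is bounded independently of $Q$, by (D1) for the graphs of $\rho(Q-q_l)$. There are $O(2^{\nu m/r})$ cubes, which proves the claim.

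For each $\nu$, at most $C2^{2\nu\delta}$ of the intervals $2^{-\nu}[n,n+1]$ therefore have $m_{\nu,n}>2^{-\nu\delta}$. The set $Z_\delta$ of points lying in infinitely many such intervals has Hausdorff dimension at most $2\delta$. For $\lambda\notin Z_\delta$ we have $\|\vartheta(u(A-\lambda))\|_{L^1(K)}=O(u^{-\delta})$. So in degrees $\le2$ the $\tilde\eta$-integral of the model converges absolutely outside $\bigcap_\delta Z_\delta$, which has dimension zero.

Exclude also the countably many $\lambda$ which are eigenvalues on a set of positive measure. Proposition \ref{compare} and Lemma \ref{low}(b) now give the assertion for $\mu=-a$. Changing $\mu$ adds a smooth closed form to $\ch(E_{(\mu,\lambda)})_{[\le2]}$.
\end{proof}

\section{Transversality away from isolated points}\label{s4}

The following is a quantitative version of the geometric atomicity of Harvey and Lawson \cite{HL}.

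\begin{defn}
A map $A\colon U\to\Herm(k)$ is \emph{tame} at $x$ if, for some compact neighbourhood $K$ of $x$ and some $c>0$, the graph
\[
\Gamma=\{(b,v,\rho(A(b)/v)):b\in K,\ 0<v\le1\}
\]
satisfies
\[
\cH^{m+1}(\Gamma\cap\{v\le\delta\})=O(\delta^c),\qquad\liminf_{\delta\to0}\cH^m(\Gamma\cap\{v=\delta\})<\infty.
\]
\end{defn}

\begin{prop}\label{tame}
If every point of $B$ has a local model which is tame there, then {\rm(I)--(III)} hold.
\end{prop}

\begin{proof}
Since $\Omega_0$ is bounded on $K\times\cU$,
\[
\int_{u}^\infty\|\beta^E_{u'}\|_{L^1(K)}du'\le C\cH^{m+1}(\Gamma\cap\{v\le1/u\})=O(u^{-c}).
\]
By \eqref{error} the same holds for $\beta$, possibly with a smaller $c$. Together with \eqref{trans} and \eqref{small} this gives (I), (III) and the estimate in (II), with $\cC=-\lim\alpha_u$. The second condition on $\Gamma$ and Proposition \ref{reduce} give $\liminf\|\alpha_u\|_{L^1(K)}<\infty$, so $\cC$ has measure coefficients. Where the kernel dimension is locally constant there is a model with $A=0$, and $\cC=0$ there by \eqref{error}.
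\end{proof}

For a local model of positive rank put
\[
\tau(b)=\min\big\{|A(b)H|+|\tr(H\,dA(b))|:H\in\Herm(k),\ |H|=1\big\},
\]
and put $\tau=1$ in rank zero. The equation $A(b)H=0$ means that $H$ is an endomorphism of the kernel. So $\tau(b)>0$ exactly if $D$ is transversal at $b$.

\begin{ass}\label{finite}
Every $x\in B$ has a local model such that $\tau(b)\ge c|b-x|^N$ near $x$, for some $c>0$ and some integer $N\geq1$.
\end{ass}

The next lemma is an instance of finite determinacy, proved by the homotopy method of Mather and Tougeron \cite{Tou}.

\begin{lemma}\label{determ}
Under Assumption \ref{finite}, $A$ is tame at $x$.
\end{lemma}

\begin{proof}
Let $x=0$, let $A_0$ be the Taylor polynomial of $A$ of degree $4N+1$, and put $A_s=A_0+s(A-A_0)$. Define
\[
\Lambda_s(b)\colon\R^m\oplus\operatorname{End}\CC^k\to\Herm(k),\qquad(\xi,Y)\mapsto dA_s(\xi)+Y^*A_s+A_sY.
\]
Its adjoint is $H\mapsto(\tr(H\,dA_s),2A_sH)$. So $\Lambda_s\Lambda_s^*\ge c|b|^{2N}$ near $0$ for $0\le s\le1$. Hence
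\[
(\xi_s,Y_s)=-\Lambda_s^*(\Lambda_s\Lambda_s^*)^{-1}(A-A_0),
\]
extended by zero at $b=0$, is $C^1$. Solve $\partial_s\phi_s=\xi_s\circ\phi_s$ and $\partial_sg_s=(Y_s\circ\phi_s)g_s$ with $\phi_0=\operatorname{id}$ and $g_0=1$. Then $g_s^*(A_s\circ\phi_s)g_s$ does not depend on $s$. Thus $g_1^*(A\circ\phi_1)g_1=A_0$, where $\phi_1$ is a local $C^1$-diffeomorphism fixing $0$ and $g_1$ is $C^1$ and invertible. The polynomial $A_0$ is tame by (D1) and \eqref{tail}. By Lemma \ref{point}, so is $A$.
\end{proof}

At transversal points of higher multiplicity one expects residues given by fibre integrals, as in \cite{Ci}. We show that they vanish.

\begin{lemma}\label{residue}
Let $D$ be transversal at $x$ with $k=\dim\ker D_x\ge2$. Then near $x$ the coefficients of $\cC$ give no mass to $\{b:\dim\ker D_b=k\}$.
\end{lemma}

\begin{proof}
Take a model of rank $k$. Then $A(x)=0$ and $A$ is a submersion near $x$. So there are coordinates $b=(w,X)\in W\times\Herm(k)$ with $A=X$, and the set in question is $\{X=0\}$.

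The graphs of $X\mapsto\rho(uX)$ are cycles in $\Herm(k)\times\cU$, with locally bounded mass by (D1). By the compactness theorem \cite[4.2.17]{Fed}, a subsequence converges to a locally integral current $Z$. Over $\rho(\Herm(k))\subset\cU$ the graphs are the sets $\{(X'/u,\rho(X'))\}$, which converge smoothly to $\{0\}\times\rho(\Herm(k))$. The rest of $\{0\}\times\cU$ is $\cH^{k^2}$-null and so carries no mass of $Z$. Thus the part of $Z$ over $X=0$ is $\{0\}\times\cU$. Now $\lim\alpha_u^E$ is the direct image of $(W\times Z)\wedge\Omega_0$. Its part on $\{X=0\}$ is therefore given by the fibre integral $\int_{\cU}\Omega_0|_{W\times\cU}$.

Apart from normalizing constants, $\Omega_0$ is the Chern--Weil image of the equivariantly closed form
\[
\Xi(Y)=\Tr\exp(-X'^2-dX'\sigma-Y),\qquad Y\in\mathfrak u(k),
\]
for the conjugation action of $U(k)$. The Taylor coefficients in $Y$ extend smoothly to $\cU$, by \eqref{cayley} with $R=dX'\sigma+Y$. It suffices to show that $\int_{\cU}\Xi(Y)=0$ as a power series. Apply the localization formula \cite[Theorem 7.13]{BGV} in each equivariant degree, with $Y$ diagonal with distinct entries. It expresses the integral as the integral over the fixed point set of $\Xi(Y)$ divided by the equivariant Euler form of the normal bundle. The fixed point set is the diagonal torus $T^k$. Its normal bundle is equivariantly trivial, so the Euler form can be taken constant. The restriction of $\Xi(Y)$ is a multiple of $\sum_je^{-x_j^2-Y_j}dx_j$. It has degree $1<k$, so the integral vanishes.
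\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Statements (I)--(III) follow from Lemma \ref{determ} and Proposition \ref{tame}. Near a point of $B_0$, Theorem \ref{all}(b) gives $\cC=\delta_{B_0}\ch(\ker D,\n^{\ker})$. By Lemma \ref{residue}, the rest of the mass of $\cC$ sits at the points $x_j$. As $\cC$ has finite mass, the integral over $B_0$ converges absolutely.

Let $x$ be one of the $x_j$, and let $\omega$ be a constant form of positive degree in coordinates centred at $x$. Write $\omega=d\omega'$, where $\omega'$ has linear coefficients, and let $\chi$ be a cutoff function equal to $1$ near $0$. The forms $d(\chi(b/\eps)\omega')$ are uniformly bounded and converge pointwise to $1_{\{x\}}\omega$ as $\eps\to0$. Since $\cC$ is closed, its atom at $x$ vanishes on $\omega$. So the atom has degree $m$. This proves \eqref{formula}, and $c_x=0$ for even $m$ because $\cC$ is odd.

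To compute $c_x$, take a local model and a closed ball $K$ around $x$ which contains no other $x_j$. Let $A'$ be transversal on $K$ and equal to $A$ near $\partial K$. By Sard's theorem one can take $A'=A+\chi H$ for almost every $H\in\Herm(k)$, where $\chi\ge0$ is supported in the interior of $K$ and $\chi(x)>0$. The forms $\alpha^E_u$ of $A$ and $A'$ differ by the differential of a form supported in the interior of $K$. The arguments above apply to $A'$, with hypersurface $B_0'$ and no point masses. Letting $u\to\infty$ gives
\begin{equation}\label{mass}
c_x=\int_K\delta_{B_0'}\ch(\ker A')-\int_K\delta_{B_0}\ch(\ker A),
\end{equation}
where both kernels carry the projection of $\n^E$.
\end{proof}

\begin{rem}
Consider $D=-i\partial_\varphi+A(b)$ near $0\in\R^3$, with
\[
A(b)=ab_3+\begin{pmatrix}b_3&b_1-ib_2\\b_1+ib_2&-b_3\end{pmatrix},\qquad a>1.
\]
This is the overtilted Weyl cone of \cite{Sol}. It is transversal away from $0$, so Assumption \ref{finite} holds by the \L ojasiewicz inequality. The form $\ch(E_-)_{[2]}$ is $\pm\frac1{4\pi}$ times the solid angle form on $\{a|b_3|<|b|\}$, and zero elsewhere. Lemma \ref{low}(b) gives $\cC_{[3]}=\pm a^{-1}\delta_0$. So the point masses need not be integers.
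\end{rem}

\section{Generic metrics and connections}\label{s5}

A local model has the form $f\circ\gamma$, where $\gamma$ is a smooth map into a Banach space of metrics and connections and $f$ is real analytic. We will use nothing else about $f$. First we reduce to finitely many variables, and then we find a generic condition on $\gamma$ which implies tameness.

Let $\cG$ and $W$ be real Banach spaces, and let $H$ be an analytic map from an open subset of $\cG$ to $\mathcal L(W,\R^n)$. We say that a finite dimensional subspace $W_0\subset W$ \emph{generates} $H$ at $g$ if $H=Ha$ near $g$, for an analytic map $a$ with values in $\mathcal L(W,W_0)$. Rings of analytic germs on $\cG$ are not noetherian in general, but finiteness survives in bounded codimension, as in the work of Ramis and Mazet \cite{Ram,Maz}. We prove the version that we need.

\begin{lemma}\label{noether}
For each $g_0$ and each $N\ge0$ there is a finite dimensional $W_0$ which generates $H$ at all points of a neighbourhood of $g_0$ outside finitely many submanifolds of codimension $N$.
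\end{lemma}

\begin{proof}
We use induction on $N$, for all $\cG$ and $n$ at once. There is nothing to prove if $N=0$ or if $H$ vanishes near $g_0$. Let $r\ge1$ be the maximal rank of $H$ on a connected neighbourhood of $g_0$. Choose an $r$-dimensional subspace $W_1\subset W$ and $r$ coordinates of $\R^n$ for which the minor $\Delta$ is not identically zero. On the dense set $\{\Delta\ne0\}$, projection to these coordinates is injective on the image of $H$. So an identity $H=Ha$ can be checked in these coordinates, and we may assume $n=r$. Cramer's rule gives an analytic map $\theta$ with values in $\mathcal L(\R^n,W_1)$ such that $H\theta=\Delta\cdot\operatorname{id}$. Hence $W_1$ generates $H$ where $\Delta\neq0$, and we may assume $\Delta(g_0)=0$.

Take $g_0=0$ and split $\cG=\R\oplus\cG'$, with coordinates $(z,g')$, such that $\Delta(z,0)$ vanishes to finite order $e$. Weierstrass preparation and division are given by Cauchy integrals in $z$, so they hold with Banach parameters and a Banach valued dividend, cf.\ \cite{Ram}. They give
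\[
\Delta=\text{unit}\cdot p,\qquad H=\Delta\,q+\sum_{j<e}z^jH_j(g'),
\]
where $p$ is monic of degree $e$ in $z$ and $q,H_j$ are analytic. Apply the induction hypothesis to $H'=(H_0,\dots,H_{e-1})$, which has values in $\mathcal L(W,\R^{ne})$. We get a subspace $W_0'$ and an exceptional set $\mathcal E'\subset\cG'$ of codimension $N-1$. Near $g'\notin\mathcal E'$ we have $H'=H'a'$, and so
\[
H(1-a')=\Delta\,q(1-a')=H\theta q(1-a').
\]
Thus $W_0'+W_1$ generates $H$ outside $\{p=0\}\cap(\R\times\mathcal E')$. This set is covered by the intersections of $\R\times\mathcal E'$ with the hypersurfaces $\{\partial_z^jp=0,\ \partial_z^{j+1}p\ne0\}$, $j<e$. These are finite unions of submanifolds of codimension $N$.
\end{proof}

\begin{prop}\label{factor}
Let $f$ be an analytic map from a neighbourhood of $g_0\in\cG$ to $\Herm(k)$, and let $N\ge0$. On a smaller neighbourhood, outside finitely many submanifolds of codimension $N$, the map $f$ is locally of the form $f_0\circ\kappa$. Here $\kappa$ is a smooth submersion to some $\R^d$ and $f_0$ is analytic.
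\end{prop}

\begin{proof}
Apply Lemma \ref{noether} to $H=df$ and $W=\cG$. Suppose that $df=df\circ a$ near $g_1$. Split $\cG=W_0\oplus W'$ and write points near $g_1$ as $g_1+x+y$. For small $x,y$ solve
\[
\dot x(s)=-a(g_1+x(s)+sy)\,y,\qquad x(1)=x,\qquad0\le s\le1.
\]
Then $f(g_1+x(s)+sy)$ is constant. Put $\kappa(g_1+x+y)=x(0)$ and $f_0(x)=f(g_1+x)$. Since $\kappa(g_1+x)=x$, the map $\kappa$ is a submersion near $g_1$.
\end{proof}

We may take $d\ge1$. Let $\mathcal J^N$ be the space of polynomial maps $\R^m\to\R^d$ of degree $\le N$, regarded as $N$-jets. For a set $\cK\subset\mathcal J^1$ we consider the following condition on a smooth germ $\gamma$ at $0\in\R^m$:
\begin{equation}\label{loj}
\dist(j^1\gamma(b),\cK)\ge c|b|^N\quad\text{near $0$, for some $c>0$ and $N$.}
\end{equation}

\begin{prop}\label{criterion}
Let $f_0$ be analytic near a closed ball $K_0\subset\R^d$, with values in $\Herm(k)$. There is a closed definable set $\cK\subset\mathcal J^1$ of codimension $>m$ such that $f_0\circ\gamma$ is tame at $0$ whenever $\gamma(0)$ is interior to $K_0$ and \eqref{loj} holds.
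\end{prop}

\begin{proof}
The set $\Gamma_0=\{(x,v,\rho(f_0(x)/v)):x\in K_0,\ 0<v\le1\}$ is bounded and definable of dimension $d+1$. By the uniformization theorem \cite[Theorem 0.1]{BM}, its closure is the image of an analytic map $(p,v,\varrho)$ on a compact analytic manifold $Y$ of dimension $d+1$. Discard the components on which $v$ vanishes identically. By \cite[Corollary 4.9]{BM} we may assume that $v$ is locally a unit times a monomial.

Cover $Y$ by finitely many compact coordinate cubes near which $v$ has this form. On each of them take the vector fields $y_j\partial_j$ for the coordinates occurring in the monomial, and $\partial_j$ for the others. At a point $y$ they span the tangent space $T'_y$ of the stratum through $y$, for the stratification of $Y$ by the number of branches of $\{v=0\}$. Multiply them by cutoff functions equal to $1$ on the cubes. We obtain smooth vector fields $\zeta_1,\dots,\zeta_n$ on $Y$ which span each $T_y'$ and for which $\zeta_j(v)/v$ is smooth.

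\emph{The set $\cK$.} Let
\[
\mathcal N=\{(p(y),\omega):y\in Y,\ \omega\in S^{d-1},\ \omega\perp dp(T'_y)\}.
\]
This set is compact and definable. Decompose it into cells on each of which $y$ can be chosen as a $C^2$ function with values in a single stratum. The contact form $\langle\omega,dx\rangle$ of $\R^d\times S^{d-1}$ vanishes on these cells, so $\dim\mathcal N\le d-1$. Let $\cK$ be the set of $1$-jets $(x,\ell)$ such that $\omega\perp\operatorname{im}\ell$ for some $(x,\omega)\in\mathcal N$. It is closed and has dimension at most $(d-1)(m+1)$, hence codimension at least $m+1$. If it is empty we add a point.

\emph{Comparison with a polynomial.} Suppose that $\gamma$ satisfies \eqref{loj}. Let $\gamma_0$ be its Taylor polynomial of degree $\nu>N$, and put $\gamma_s=\gamma_0+s(\gamma-\gamma_0)$. All $\gamma_s$ with $0\le s\le1$ satisfy \eqref{loj} with the same $N$. Define
\begin{gather*}
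\phi_s(b,y)=\gamma_s(b)-p(y),\qquad
\Lambda_s(\xi,\theta)=d\gamma_s(\xi)-\sum_j\theta_j\,dp(\zeta_j),\\
R_s=\Lambda_s\Lambda_s^*+|\phi_s|^2,
\end{gather*}
where $(\xi,\theta)\in\R^m\oplus\R^n$. On each cube, keep only the vector fields belonging to that cube. This bounds the least eigenvalue of $R_s$ from below by a continuous definable function of $(j^1\gamma_s(b),y)$, which vanishes only if $j^1\gamma_s(b)\in\cK$. By the \L ojasiewicz inequality, $R_s\ge c|b|^{N'}$ for small $b$, with $N'$ independent of $\nu$. Take $\nu>2N'$. Then
\[
(\xi,\theta)=-\Lambda_s^*R_s^{-1}(\gamma-\gamma_0),
\]
extended by zero on $\{b=0\}$, is $C^1$. Along the flow of $\xi+\sum\theta_j\zeta_j$ we have
\[
\frac d{ds}\phi_s=|\phi_s|^2R_s^{-1}(\gamma-\gamma_0),\qquad\frac d{ds}v=\Big(\sum_j\theta_j\frac{\zeta_j(v)}v\Big)v.
\]
So the time one map $\Phi$ is a $C^1$-diffeomorphism near $\{0\}\times Y$ which fixes this set and carries $\{\phi_0=0\}$ to $\{\phi_1=0\}$. Moreover $v\circ\Phi$ is $v$ times a positive $C^1$ function.

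\emph{The volumes.} Let $Z_s=\{\phi_s=0,\ 0<|b|<r_s\}$ for $s=0,1$, with small radii such that $Z_1\subset\Phi(Z_0)$. Since $\Lambda_s$ is onto along $Z_s$, these are manifolds of dimension $m+1$, and $Z_0$ is definable. By \eqref{tail},
\[
\cH^{m+1}(Z_1\cap\{0<v\le\delta\})\le C\cH^{m+1}(Z_0\cap\{0<v\le C\delta\})=O(\delta^c).
\]
By the coarea formula on $Z_1$ and on $Z_0$, and (D1) for the level sets of $v$ in $Z_0$,
\[
\int_\delta^{2\delta}\cH^m(Z_1\cap\{v=w\})\,dw\le C\int_{Z_0\cap\{0<v\le C\delta\}}\big(|d(v|_{Z_0})|+v\big)\,d\cH^{m+1}\le C\delta.
\]
The graph of $\rho(f_0(\gamma(b))/v)$ over $0<|b|<r_1$ lies in the image of $Z_1$ under the Lipschitz map $(b,y)\mapsto(b,v(y),\varrho(y))$. Both conditions for tameness follow.
\end{proof}

The next lemma is a subanalytic variant of Tougeron's theorem on infinite codimension \cite{Tou}.

\begin{lemma}\label{codim}
Let $\emptyset\ne\cK\subset\mathcal J^1$ be closed and definable of codimension $>m$. For every $n$ there are $N$ and a closed definable set $\mathcal W\subset\mathcal J^N$ of codimension $>n$ such that every germ with $j^N\gamma(0)\notin\mathcal W$ satisfies \eqref{loj}.
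\end{lemma}

\begin{proof}
For $N\geq1$ the condition
\[
\liminf_{b\to0}|b|^{1-N}\dist(j^1\gamma(b),\cK)=0
\]
depends only on $j^N\gamma(0)$, and it defines a definable set $\mathcal W_N\subset\mathcal J^N$. For $N'>N$ the set $\mathcal W_{N'}$ projects into $\mathcal W_N$. Let $e=\dim\mathcal J^1$ and $N'=2Ne+2$. We show that $\mathcal W_{N'}$ has measure zero in every fibre of $\mathcal J^{N'}\to\mathcal J^N$. Then the codimension of $\mathcal W_N$ tends to infinity, and we can take $\mathcal W=\overline{\mathcal W_N}$ for large $N$.

Fix $\gamma\in\mathcal J^{N'}$, and put $\gamma_a=\gamma+|b|^{2N}a(b)$ for $a$ in a bounded subset of $\mathcal J^1$. All $\gamma_a$ lie in the same fibre. For fixed $b$ the affine map $a\mapsto j^1\gamma_a(b)$ has determinant $|b|^{2Ne}$. By (D2), the $\eps$-neighbourhood of a bounded part of $\cK$ has volume $O(\eps^{m+1})$. The shell $r/2\le|b|\le r$ has an $\eps$-net with $O(\eps^{-m})$ points, and the maps $j^1\gamma_a$ are uniformly Lipschitz. So the set of $a$ for which $\dist(j^1\gamma_a,\cK)<\eps$ somewhere on the shell has measure $O(\eps r^{-2Ne})$. Take $\eps=r^{2Ne+1}$ and $r=2^{-j}$. By the Borel--Cantelli lemma, $\gamma_a\notin\mathcal W_{N'}$ for almost every $a$. Fubini's theorem finishes the proof.
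\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal D$ be the space of families in the theorem. It is open in a separable Fr\'echet affine space. Put $n=m+\dim S$. Cover $B\times S$ by finitely many charts $U\times S'$ such that $M$ and $L$ are $G$-equivariantly trivialized over the ball $U$, with fibre $M_0$. Fix one of these charts.

\emph{Analytic dependence.} Fix an invariant reference connection on $L|_{M_0}$. Let $\cG^\infty$ be the space of smooth invariant pairs consisting of a symmetric $2$-tensor on $M_0$ and a $1$-form with values in the skew-Hermitian endomorphisms of $L|_{M_0}$. Let $\cG$ be its completion in the $C^2$-norm, a separable Banach space. An element of $\mathcal D$ gives a smooth map $\gamma\colon U\times S'\to\cG$.

Identify the spinor bundles of different metrics as in \cite{BG,Mai}, including the volume factor which makes the identification unitary on $L^2$. The coefficients of the Dirac operator are then built from the metric, its first derivatives and the connection by algebraic operations, inverses and square roots of positive matrices. So the operator depends analytically on the pair, as an element of $\mathcal L(H^1,L^2)$. Near a smooth pair with positive definite metric, the Riesz projection of a suitable interval $(-a,a)$ is therefore analytic, and Gram--Schmidt gives an analytic orthonormal frame of its image. We obtain an analytic map $f$ from an open subset of $\cG$ to $\Herm(k)$ such that $f\circ\gamma(\cdot,s)$ is a local model wherever it is defined. It does not involve the horizontal distribution.

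Apply Proposition \ref{factor} with $N=n+1$. By separability, the smooth pairs with positive definite metric are covered by countably many sets of the following two kinds.
\begin{enumerate}
\item[(i)] Zero sets of submersions $\kappa\colon O\to\R^{n+1}$, with $O\subset\cG$ open. Here we put $N=0$ and $\mathcal W=\{0\}$.
\item[(ii)] Open sets $O$ on which $f=f_0\circ\kappa$, where $\kappa(O)$ is interior to a ball as in Proposition \ref{criterion}. Here we take $N$ and $\mathcal W$ from Lemma \ref{codim}, applied to the set $\cK$ of that proposition.
\end{enumerate}
In both cases $\mathcal W$ is closed and is a finite union of submanifolds of codimension $>n$.

\emph{Avoiding $\mathcal W$.} Fix $(O,\kappa,\mathcal W)$. Let $\mathcal B\subset\mathcal D\times U\times S'$ be the locally closed set where $\gamma(b,s)\in O$ and the $N$-jet of $\kappa\circ\gamma(\cdot,s)$ at $b$ lies in $\mathcal W$. We show, by Thom's usual argument, that its projection to $\mathcal D$ is meagre.

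Take a point of $\mathcal B$. Since $\cG^\infty$ is dense, it has a finite dimensional subspace on which $d\kappa$ is onto at $\gamma(b,s)$. Perturb by polynomials in $b$ of degree $\le N$ with values in this subspace, multiplied by a cutoff function equal to $1$ near $(b,s)$. These are admissible perturbations in $\mathcal D$. The derivative of the $N$-jet with respect to the polynomial is block triangular with surjective diagonal blocks. This remains true on a small closed neighbourhood $\mathcal V\times K$ of our point, with $K$ compact. For a fixed element in the interior of $\mathcal V$, the pairs of a small polynomial and a point of $K$ which hit $\mathcal W$ therefore lie in finitely many manifolds of dimension less than that of the space of polynomials. So almost every small perturbation avoids $\mathcal W$ on $K$. Thus the projection of $\mathcal B\cap(\mathcal V\times K)$ is closed and nowhere dense. Countably many such neighbourhoods cover $\mathcal B$.

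\emph{Conclusion.} By Baire's theorem, a dense set of elements of $\mathcal D$ has the following property. For every $(b,s)\in B\times S$ there are a chart and a set $O$ of the second kind such that $\gamma(b,s)\in O$ and the $N$-jet of $\kappa\circ\gamma(\cdot,s)$ at $b$ is not in $\mathcal W$. This property is open, because $B\times S$ is compact. If it holds, Lemma \ref{codim} and Proposition \ref{criterion} show that for each $s$ every point of $B$ has a tame local model. Proposition \ref{tame} gives (I)--(III).
\end{proof}

\begin{rem}\label{last}
The function $\tau$ is a continuous semialgebraic function of $j^1A$. The matrices with kernel of dimension $j$ have codimension $j^2$ in $\Herm(k)$. So the set of pairs $(X,H)$ with $XH=0$ and $|H|=1$ has dimension $k^2-1$, and $\{\tau=0\}$ has codimension $>m$. By Lemma \ref{codim} and the \L ojasiewicz inequality, Assumption \ref{finite} fails only for a set of matrix germs of infinite codimension.

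For circle fibres and trivial $G$, the kernel consists of parallel sections, and every Hermitian endomorphism of it comes from a variation of $\n^L$. The maps $f$ of minimal rank are then submersions, and the last proof applies with $\kappa=f$. In this case formula \eqref{formula} holds for every member of a generic $S$-family.
\end{rem}

\begin{thebibliography}{BGV}
\bibitem[BGV]{BGV} N.~Berline, E.~Getzler, M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.
\bibitem[BM]{BM} E.~Bierstone, P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).
\bibitem[Bi]{Bis} J.-M.~Bismut, \emph{Superconnection currents and complex immersions}, Invent. Math. 99 (1990).
\bibitem[BC]{BC} J.-M.~Bismut, J.~Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. 2 (1989).
\bibitem[BF]{BF} J.-M.~Bismut, D.~Freed, \emph{The analysis of elliptic families II}, Comm. Math. Phys. 107 (1986).
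\bibitem[BG]{BG} J.-P.~Bourguignon, P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992).
\bibitem[Ci]{Ci} D.~Cibotaru, \emph{Vertical flows and a general currential homotopy formula}, arXiv:1405.0952.
\bibitem[Da]{Dai} X.~Dai, \emph{Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence}, J. Amer. Math. Soc. 4 (1991).
\bibitem[DM]{DM} L.~van den Dries, C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).
\bibitem[Eb]{Ebert} J.~Ebert, \emph{A vanishing theorem for characteristic classes of odd-dimensional manifold bundles}, J. Reine Angew. Math. 684 (2013).
\bibitem[Fe]{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[HL]{HL} F.~R.~Harvey, H.~B.~Lawson, \emph{Singularities and Chern--Weil theory II: geometric atomicity}, Duke Math. J. 119 (2003).
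\bibitem[Lo]{Lott} J.~Lott, \emph{Higher-degree analogs of the determinant line bundle}, Comm. Math. Phys. 230 (2002).
\bibitem[Mai]{Mai} S.~Maier, \emph{Generic metrics and connections on Spin- and Spin$^c$-manifolds}, Comm. Math. Phys. 188 (1997).
\bibitem[MP]{MP} V.~Marenich, K.~Packalen, \emph{On singular connections and geometrically atomic maps}, arXiv:math/0301315.
\bibitem[Maz]{Maz} P.~Mazet, \emph{Analytic sets in locally convex spaces}, North-Holland, 1984.
\bibitem[Q1]{Q1} D.~Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985).
\bibitem[Q2]{Q2} D.~Quillen, \emph{Superconnection character forms and the Cayley transform}, Topology 27 (1988).
\bibitem[Ra]{Ram} J.-P.~Ramis, \emph{Sous-ensembles analytiques d'une vari\'et\'e banachique complexe}, Springer, 1970.
\bibitem[So]{Sol} A.~Soluyanov et al., \emph{Type-II Weyl semimetals}, Nature 527 (2015), arXiv:1507.01603.
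\bibitem[To]{Tou} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\bibitem[Wi]{W} A.~Wittmann, \emph{Analytical index and eta forms for Dirac operators with one-dimensional kernel over a hypersurface}, arXiv:1503.02002.
\bibitem[YC]{YC} Y.~Yomdin, G.~Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}

\end{document}
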